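\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bG}{\mathbf{G}}
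\newcommand{\oG}{{}^{\circ}G}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title[Reduction to depth zero in arbitrary residue characteristic]{Bernstein
blocks and reduction to depth zero in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be any connected reductive group over a non-archimedean local
field $k$ of residue characteristic $p$. We show that a supercuspidal
block of $\bG(k)$ is equivalent to a depth zero block of some reductive
group if and only if a certain multiplicity is prime to $p$, and that this
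condition can fail. For general blocks, reduction to depth zero already
fails for the Bernstein center. The center of every block of $\SL_n(k)$ is
the center of a depth zero block if and only if $p\nmid n$ or $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a non-archimedean local field of residue characteristic $p$,
let $\bG$ be a connected reductive $k$-group and put $G=\bG(k)$. When
$\bG$ is tamely ramified, Yu \cite{Yu01} builds supercuspidal
representations of $G$ from depth zero supercuspidal representations of
twisted Levi subgroups $G^0$. In \cite{Mis19}, Mishra proved, under a
hypothesis of Hakim and Murnaghan, that the two blocks involved have
isomorphic Bernstein centers.

Ohara \cite{Oha24} showed that these two blocks are in fact equivalent.
After work of Roche \cite{Roc98} and of Adler and Mishra \cite{AM21} on
non-supercuspidal blocks, Adler, Fintzen, Mishra and Ohara \cite{AFMO}
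proved that every block of $G$ is equivalent to a depth zero block,
provided that $\bG$ is tamely ramified and $p$ does not divide the order
of its Weyl group. Dat and Fintzen \cite{DF26} obtain such equivalences
over $\overline{\ZZ}[1/p]$, for $p$ odd and not a torsion prime of $\bG$
or of its dual $\widehat G$. Their categories are known to be exhaustive
under the hypotheses of \cite{AFMO}. For small $p$ there are further
supercuspidal representations (see for instance \cite{FS25}), and no
general classification is available.

We ask whether the hypotheses can be removed, and we give the question its
most generous form. By a \textit{depth zero block} we mean a block of
depth zero of \textit{some} connected reductive group over \textit{some}
non-archimedean local field of residue characteristic $p$. Is every block
of $G$ equivalent to a depth zero block? Is its center at least the center
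of one?

For supercuspidal blocks we give a complete answer. If $\pi$ is an
irreducible supercuspidal representation of $G$, let $m(\pi)$ be the
common multiplicity of the irreducible constituents of $\pi|\oG$, where
$\oG$ is the subgroup generated by all compact subgroups.

\begin{thmA}
Let $k$ and $\bG$ be arbitrary. The block of an irreducible supercuspidal
representation $\pi$ of $G$ is equivalent to a depth zero block if and
only if $p\nmid m(\pi)$. This condition holds for all $\pi$ in each of the
following cases:
\begin{enumerate}
\item $p$ does not divide the order of the center of $\bG_{\scn}$;
\item $\bG$ is tamely ramified, $p$ is odd and
$p\nmid|\pi_1(\widehat G_{\mathrm{der}})|$.
\end{enumerate}
For every $k$, it fails for some $\pi$ and some $\bG$ which splits over an
unramified extension of $k$.
\end{thmA}

The center of a supercuspidal block is always a Laurent polynomial ring,
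so it does not detect this failure. For other blocks the center itself can
be an obstruction. This comes from the following property of the finite
group $W_\fs$ attached to a block, and of its subgroup $W_\fs^\circ$
generated by reflections (see Section \ref{sec:Bernstein}).

\begin{thmB}
If $\fs$ has depth zero, then $W_\fs/W_\fs^\circ$ is abelian of order
prime to $p$.
\end{thmB}

From it we obtain the exact range of $p$ in two families.

\begin{thmC}
\leavevmode
\begin{enumerate}
\item The center of every block of $\SL_n(k)$ is isomorphic to the center
of a depth zero block if and only if $p\nmid n$ or $n=2$.
\item Let $\bG$ be split, $p$ odd and $k\neq\QQ_p$. The center of every
principal series block of $G$ is isomorphic to the center of a depth zero
block if and only if $p$ is not a torsion prime of $\widehat G$.
\end{enumerate}
\end{thmC}

For example, $\SL_3(\QQ_3)$ has a principal series block which is not
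equivalent to any depth zero block. So the theorem of \cite{AFMO} becomes
false without a hypothesis on $p$, whichever group one allows in place of
$G^0$.

Theorem A uses no construction or exhaustion theorem in positive depth.
The price is that the depth zero block it produces belongs to an auxiliary
tamely ramified $k$-group, which need not be a twisted Levi subgroup of
$\bG$, and that the equivalence is not canonical. For non-supercuspidal
blocks of a general group we prove only a necessary condition (Corollary
\ref{cor:obstruction}), and the positive assertions in Theorem C concern
centers only.

The description of a supercuspidal block by a twisted group algebra is
well known \cite[Sec. 1.6]{Roc09}. Abe and Ohara \cite{AO26} have recently
related its cocycle to Langlands parameters. It is also known that
$m(\pi)$ can exceed $1$. Our examples rest on the failure of multiplicity
one for inner forms of $\SL_n$, as studied in \cite{HS12,ABPS}. The bound
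on $m(\pi)$ in depth zero depends on extension theorems of Cabanes and
Sp\"ath \cite{CS17,Spa}. The proof of Theorem B uses the root system
attached to a Deligne--Lusztig pair, and a comparison of dimensions by
Clifford theory. Both appear in Ohara's computation \cite{Oha25} of the
parameters of depth zero Hecke algebras.

\section{Notations}

We write $\fo$, $\fp$, $\varpi$ and $\Fq$ for the ring of integers, the
maximal ideal, a uniformizer and the residue field of $k$, and $\breve k$
for a maximal unramified extension. Reductive groups are connected. Bold
letters stand for algebraic $k$-groups, the corresponding italic letters
for their $k$-points, and sans serif letters for algebraic groups over
$\Fq$. The scheme-theoretic center of $\bG$ is $\mathbf Z_\bG$, and its
maximal split torus is $\mathbf A_\bG$. We put
$\fa_G=X_*(\mathbf A_\bG)\otimes\mathbb R$. The adjoint group is
$\bG_{\ad}$, and its simply connected cover is $\bG_{\scn}$.

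For a point $x$ of the extended building, $G_{x,0}$ is the parahoric
subgroup, $G_{x,0+}$ its pro-$p$ radical and $\sG_x$ the reductive
quotient. The stabilizer $G_{[x]}$ of the image $[x]$ of $x$ in the
reduced building acts on $\sG_x$ by $\Fq$-automorphisms, and
$G_{[x]}/G_{x,0}$ is abelian. Our reference for Bruhat--Tits theory is
\cite{KP23}.

Representations are smooth and complex, and $\fR(G)$ is the category they
form. We set ${}^g\rho(h)=\rho(g^{-1}hg)$. Equivalences of categories and
isomorphisms of centers are $\CC$-linear.

\section{Depth zero representations}

\subsection{Finite reductive groups}\label{sub:finite}

We begin with a lemma of Steinberg (cf.\ \cite{Ste75}).

\begin{lem}\label{lem:steinberg}
Let $(X,\Phi,X^\vee,\Phi^\vee)$ be a reduced root datum with Weyl group
$W$. Let $s\in X\otimes\QQ/\ZZ$ have order $N$ and stabilizer $W(s)$, and
put $\Phi_s=\{\alpha\in\Phi:\langle s,\alpha^\vee\rangle=0\}$. Then
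$W(s)/W(\Phi_s)$ is an abelian group killed by $N$.
\end{lem}

\begin{proof}
Lift $s$ to $\tilde s\in X\otimes\QQ$. Since $W$ acts trivially on
$X/\ZZ\Phi$, the map $w\mapsto w\tilde s-\tilde s$ is a homomorphism
$W(s)\to X/\ZZ\Phi$, and it is killed by $N$. Its kernel is the image in
$W$ of the stabilizer of $\tilde s$ in $\ZZ\Phi\rtimes W$. That stabilizer
is generated by affine reflections, so its image is $W(\Phi_s)$.
\end{proof}

Let $\sS$ be a maximal $\Fq$-torus of a reductive $\Fq$-group $\sM$. After
the usual choices, a character $\theta$ of $\sS(\Fq)$ corresponds to an
element $s\in X^*(\sS)\otimes\QQ/\ZZ$ of order prime to $p$. We say that
$(\sS,s)$ \textit{supports} an irreducible representation $\sigma$ of
$\sM(\Fq)$ if $\sigma$ occurs in the Deligne--Lusztig character
$R_\sS^\sM\theta$. Every $\sigma$ is supported by some pair, and any two
such pairs are conjugate under $\sM(\overline{\mathbb F}_q)$
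\cite[Sec. 5, 6.3, 7.7]{DL76}.

\begin{prop}[Lusztig]\label{prop:rankone}
Let $\sM$ be a Levi factor of a maximal proper $\Fq$-parabolic subgroup
$\sP$ of a reductive group $\sL$. Let $\sigma$ be an irreducible cuspidal
representation of $\sM(\Fq)$ supported by $(\sS,s)$. Suppose that
$\langle s,\alpha^\vee\rangle=0$ for some root $\alpha$ of $(\sL,\sS)$
which is not a root of $\sM$. Then $\Ind_{\sP(\Fq)}^{\sL(\Fq)}\sigma$ has
two irreducible constituents of different dimensions.
\end{prop}

\begin{proof}
The hypothesis says that the connected centralizer of $s$ in the dual of
$\sL$ is larger than that in the dual of $\sM$. If $\sL$ has connected
center, then by \cite[Thm. 8.6]{Lus84} the endomorphism algebra of
$\Ind\sigma$ is a Hecke algebra of type $A_1$ with parameter $q^c$,
$c\geq1$ (see also \cite[Sec. 3]{Oha25}). So there are two constituents,
and their dimensions have ratio $q^c$.

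In general, take a regular embedding $\sL\subset\widetilde\sL$. There is a
cuspidal $\tilde\sigma$ lying over $\sigma$ and supported by a pair lying
over $(\sS,s)$, and the previous case applies to it. The index of
$\sL(\Fq)$ in $\widetilde\sL(\Fq)$ is prime to $p$. Hence the restriction
of $\Ind\tilde\sigma$ to $\sL(\Fq)$ has constituents whose dimensions have
different $p$-parts. This restriction is a sum of conjugates of
$\Ind\sigma$.
\end{proof}

The next result is a special case of the property $A(\infty)$; see
\cite[Thm. 4.1]{CS17} and \cite[Thm. A]{Spa}.

\begin{thm}[Cabanes--Sp\"ath, Sp\"ath]\label{thm:spath}
Let $H$ be the group of points of a split simply connected group of type
$A_n$ $(n\geq2)$, $D_n$ $(n\geq4)$ or $E_6$ over a non-prime finite field.
Let $\mathcal D$ be the group of points of the standard maximal torus of
the adjoint group, and $\mathcal E$ the group generated by the field and
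graph automorphisms. Then every irreducible representation of $H$ has a
$\mathcal D$-conjugate $\sigma$ such that
$(\mathcal D\rtimes\mathcal E)_\sigma=\mathcal D_\sigma\rtimes\mathcal
E_\sigma$ and $\sigma$ extends to $H\rtimes\mathcal E_\sigma$.
\end{thm}

\begin{prop}\label{prop:extend}
Let a finite $p$-group $P$ act on a reductive $\Fq$-group $\sG$ by
$\Fq$-automorphisms preserving a rational Borel pair
$(\mathsf B,\mathsf T)$. Then every $P$-stable irreducible representation
$\sigma$ of $\sG(\Fq)$ extends to $\sG(\Fq)\rtimes P$.
\end{prop}

\begin{proof}
We first reduce to the simply connected case. The image $N$ of
$\sG_{\scn}(\Fq)$ is normal in $\sG(\Fq)$, of index prime to $p$. So the
number of distinct constituents of $\sigma|N$ and their common
multiplicity $e$ are prime to $p$. In particular $P$ fixes a constituent
$\sigma'$. Suppose that the pullback of $\sigma'$ extends to
$\sG_{\scn}(\Fq)\rtimes P$. Then $\sigma'$ extends to $N\rtimes P$. Let
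$V$ be the representation of $\sG(\Fq)\rtimes P$ induced from this
extension. The space $\Hom_{\sG(\Fq)}(\sigma,V)$ is a projective
representation of $P$ of dimension $e$, and its class is inverse to the
obstruction to extending $\sigma$. The obstruction is therefore killed by
$e$ and by $|P|$, so it vanishes.

Let $\sG$ now be simply connected. Then $P$ permutes the $\Fq$-simple
factors of $\sG$, and we may assume that it does so transitively. Let
$P_1$ be the stabilizer of a factor $\sG_1$, and $\sigma_1$ the
corresponding tensor factor of $\sigma$. An extension of $\sigma_1$ to
$\sG_1(\Fq)\rtimes P_1$ inflates to $\sG(\Fq)\rtimes P_1$, and its tensor
induction to $\sG(\Fq)\rtimes P$ extends $\sigma$. So we may assume that
$\sG=\Res_{\mathbb F_{q^d}/\Fq}\mathsf H$ with $\mathsf H$ absolutely
simple, and also that $P$ acts faithfully.

Then $P\subset\mathsf T_{\ad}(\Fq)\rtimes\mathcal E'$, where $\mathcal E'$
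is the group of $\Fq$-automorphisms preserving a pinning. This is the
centralizer of Frobenius in the automorphism group of the Dynkin diagram
of $\sG$. As $\mathsf T_{\ad}(\Fq)$ has order prime to $p$, the group $P$
embeds in $\mathcal E'$. If $P$ is cyclic, then $\sigma$ extends. If
$\mathsf H$ is not split, $\mathcal E'$ is cyclic. If $\mathsf H$ is
split, $\mathcal E'$ is the product of $\ZZ/d$ and the group of graph
automorphisms of $\mathsf H$.

In the remaining cases, therefore, $d>1$ and Theorem \ref{thm:spath}
applies to $H=\sG(\Fq)$, with $\mathcal D=\mathsf T_{\ad}(\Fq)$ and
$\mathcal E\supset\mathcal E'$. Conjugating $(\sigma,P)$ by $\mathcal D$,
we may assume that $\sigma$ is as in that theorem. Then
$P\subset\mathcal D_\sigma\rtimes\mathcal E_\sigma$. By Sylow's theorem,
$P$ is conjugate in this group to a subgroup of $\mathcal E_\sigma$. Hence
$\sigma$ extends.
\end{proof}

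\subsection{Depth zero supercuspidal representations}

The following holds for all $\bG$ and all $p$; see \cite[Sec. 6]{MP96}.

\begin{thm}[Moy--Prasad, Morris]\label{thm:MP}
An irreducible depth zero supercuspidal representation of $G$ has the form
$\pi=\cInd_{G_{[x]}}^G\rho$, where $[x]$ is a vertex,
$\rho=\pi^{G_{x,0+}}$ is irreducible, and $\rho|G_{x,0}$ is a sum of
irreducible cuspidal representations of $\sG_x(\Fq)$. If $\sigma$ is one
of these, then $\pi$ determines $([x],\sigma)$ up to $G$-conjugacy.
\end{thm}

\section{Bernstein center}\label{sec:Bernstein}

\subsection{Bernstein decomposition}

Let $X_{\nr}(G)=\Hom(G/\oG,\CC^\times)$. Let $M$ be a Levi subgroup of $G$
and $\pi$ an irreducible supercuspidal representation of $M$, with
inertial class $\fs=[M,\pi]_G$. We say that $\fs$ has depth zero if $\pi$
does. The set $T_\fs$ of isomorphism classes of the twists
$\pi\otimes\chi$, $\chi\in X_{\nr}(M)$, is a torsor under a complex torus.
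Let $W_\fs$ be its stabilizer in $N_G(M)/M$, and put $X_\fs=T_\fs/W_\fs$.
Note that $W_\fs$ acts faithfully on $\fa_M$.

\begin{thm}[Bernstein \cite{Ber84}]
The category $\fR(G)$ is the product of indecomposable subcategories
$\fR(G)^\fs$ indexed by the inertial classes. The center $\fZ^\fs$ of
$\fR(G)^\fs$ is the ring of regular functions on $X_\fs$.
\end{thm}

\subsection{An invariant of the center}

Call $w\in W_\fs$ a \textit{reflection} if its fixed locus in $T_\fs$ is
non-empty of codimension one. The reflections generate a normal subgroup
$W_\fs^\circ$. Let $\overline W_\fs$ be the image of $W_\fs$ in
$\GL(\fa_M^{W_\fs^\circ})$.

\begin{prop}\label{prop:pi1}
Let $\fs$ and $\ft$ be inertial classes, possibly of different groups. If
$\fZ^\fs\cong\fZ^\ft$, then $|\overline W_\fs|$ divides
$|W_\ft/W_\ft^\circ|$.
\end{prop}

\begin{proof}
The fundamental group $\Pi$ of the smooth locus of $X_\fs$ depends only on
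$\fZ^\fs$. It is enough to show, for every $\fs$, that
\begin{enumerate}
\item $\Pi$ has an abelian subgroup of index $|W_\fs/W_\fs^\circ|$;
\item an abelian subgroup of finite index in $\Pi$ has index divisible by
$|\overline W_\fs|$.
\end{enumerate}

The universal cover $\mathbb A$ of $T_\fs$ is an affine space under
$\fa_M^*\otimes\CC$. The lifts of the elements of $W_\fs$ form a properly
discontinuous group $\Gamma$ of affine transformations. It is an extension
of $W_\fs$ by the group of translations $\pi_1(T_\fs)$, which spans
$\fa_M^*\otimes\CC$. Let $\Gamma^\circ$ be generated by the elements whose
fixed set is a hyperplane. Its image in $W_\fs$ is $W_\fs^\circ$.

Remove from $\mathbb A$ those fixed sets of elements of $\Gamma$ which
have codimension at least two. What remains is a simply connected set
$\mathbb A'$, and all its stabilizers are generated by reflections. So
$\mathbb A'/\Gamma$ is a smooth open subset of $X_\fs$ whose complement
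has codimension at least two. Thus $\Pi=\pi_1(\mathbb A'/\Gamma)$. By
\cite{Arm68}, this is the quotient of $\Gamma$ by the subgroup generated
by the elements with a fixed point in $\mathbb A'$. That is,
$\Pi=\Gamma/\Gamma^\circ$. The image of $\pi_1(T_\fs)$ gives (1).

Let $\mathbb A_1$ be the quotient of $\mathbb A$ by the sum of the
subspaces $(w-1)(\fa_M^*\otimes\CC)$, $w\in W_\fs^\circ$. The group
$\Gamma^\circ$ acts trivially on $\mathbb A_1$. So $\Pi$ acts on
$\mathbb A_1$, and taking linear parts gives a surjection
$\Pi\to\overline W_\fs$. A subgroup of finite index contains translations
which span the direction of $\mathbb A_1$. If it is abelian, all its
elements commute with these translations, and so have trivial linear part.
This gives (2).
\end{proof}

\section{Supercuspidal block}

\subsection{The multiplicity}

Let $\pi$ be an irreducible supercuspidal representation of $G$, let
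$\fs=[G,\pi]_G$, and let ${}^\circ\pi$ be an irreducible constituent of
$\pi|\oG$. Then $\fR(G)^\fs$ is equivalent to the category of right
modules over
\[
\mathcal A=\End_G(\cInd_{\oG}^G{}^\circ\pi).
\]
This is a twisted group algebra of the lattice
$\Lambda=\operatorname{Stab}_G({}^\circ\pi)/\oG$ \cite[Sec. 1.6]{Roc09}.
For a root of unity $\zeta$, put
$\mathcal A_\zeta=\CC\langle u^{\pm1},v^{\pm1}\rangle/(uv-\zeta vu)$. Note
that $\mathcal A_\zeta\cong\mathcal A_{\zeta^{-1}}$.

\begin{lem}\label{lem:torus}
\leavevmode
\begin{enumerate}
\item We have $\mathcal A\cong\mathcal A_{\zeta_1}\otimes\dots\otimes
\mathcal A_{\zeta_t}\otimes\CC[\ZZ^r]$ for some $r$ and some roots of
unity $\zeta_i$ whose orders have product $m(\pi)$.
\item Equivalent supercuspidal blocks have the same multiplicity $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\mathcal A$ is determined by its commutator pairing $c$ on
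$\Lambda$. It has the simple module $\Hom_{\oG}({}^\circ\pi,\pi)$, of
dimension $m(\pi)$, so $c$ has finite order. The center of $\mathcal A$ is
spanned by the radical $\rad c$, and all simple modules have dimension
$[\Lambda:\rad c]^{1/2}$. Hence $[\Lambda:\rad c]=m(\pi)^2$. Lift $c$ to
an alternating form $\Lambda\times\Lambda\to\QQ$ and put it in symplectic
normal form over $\ZZ$. This gives (1).

Since $\mathcal A$ is a domain, inverting its non-zero central elements
produces a division algebra of degree $m(\pi)$. A Morita equivalence
identifies the centers and survives this localization. Morita equivalent
division algebras are isomorphic, whence (2).
\end{proof}

We will use twice the following observation. Since $\End_{\oG}(\pi)$ is a
product of copies of $M_{m(\pi)}(\CC)$,
\begin{equation}\label{eq:div}
\text{all simple $\End_{\oG}(\pi)$-modules have dimension $m(\pi)$.}
\end{equation}

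\begin{prop}\label{prop:conditions}
In cases \textup{(1)} and \textup{(2)} of Theorem A, $p\nmid m(\pi)$.
\end{prop}

\begin{proof}
The pullback of $\pi$ to $G_{\scn}$ is semisimple of finite length
\cite{Hen01}. Let $\sigma$ be an irreducible constituent. Let $G_\sigma$
and $B$ be its stabilizers in $G$ and in $G_{\ad}$. Write $\bG_{\ad}$ as a
product of $k$-simple groups $\bG_i$. Then $\sigma$ is a tensor product,
and $B=\prod B_i$ with $B_i\subset G_i$.

For $a\in B$ choose an operator $T_a$ with
$T_a\sigma(g)T_a^{-1}=\sigma(aga^{-1})$. The commutator map of
$\bG_{\scn}$ factors through a map
$\{\ ,\ \}:\bG_{\ad}\times\bG_{\ad}\to\bG_{\scn}$. By Schur's lemma,
\[
[T_a,T_b]=c(a,b)\,\sigma(\{a,b\})
\]
for a scalar $c(a,b)$. The identity $\{aa',b\}={}^a\{a',b\}\{a,b\}$ shows
that $c$ is an alternating bicharacter of $B$. It is the product of
bicharacters $c_i$ of the $B_i$, and the image of $G_{\scn}$ lies in its
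radical.

The $\sigma$-isotypic part $\sigma\otimes V$ of $\pi$ is irreducible under
$G_\sigma$. An element $g\in G_\sigma$ acts on it as $T_g\otimes S_g$, and
$[S_g,S_h]=c(g,h)^{-1}$. Let $C\subset G_\sigma$ be the orthogonal of
$G_\sigma\cap\oG$ with respect to $c$. The $S_g$ span $\End(V)$ and are
eigenvectors for conjugation by the $S_h$. So the commutant of
$S(G_\sigma\cap\oG)$ is spanned by $S(C)$. Restriction to
$\sigma\otimes V$ is a unital homomorphism from $\End_{\oG}(\pi)$ to this
commutant. By (\ref{eq:div}), $m(\pi)$ divides the dimension of an
irreducible $S(C)$-submodule of $V$, which is $[C:\rad(c|C)]^{1/2}$. It
therefore suffices to show that $c|C$ has order prime to $p$.

In case (1) this is clear, since the cokernel of $G_{\scn}\to G_{\ad}$
embeds in $H^1_{\mathrm{fppf}}(k,\mathbf Z_{\bG_{\scn}})$, which is killed
by the order of $\mathbf Z_{\bG_{\scn}}$.

Consider case (2). Let $x$ lie in an alcove, and let $E/k$ be a tame
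Galois extension splitting $\bG$. For a maximal torus $\mathbf T$, the
cokernel of $X_*(\mathbf T)\to X_*(\mathbf T_{\ad})$ has order
$|\pi_1(\widehat G_{\mathrm{der}})|$, which is prime to $p$. So we have an
exact sequence
\[
1\to X_*(\mathbf Z_\bG)\otimes(1+\fp_E)\to\bG(E)_{x,0+}\to
\bG_{\ad}(E)_{x,0+}\to1.
\]
By tameness, the kernel has trivial $H^1(\operatorname{Gal}(E/k),\cdot)$.
Hence $G_{\ad,x,0+}$ lies in the image of a compact subgroup of $G$, and
so in the image of $\oG$.

Let $U=\prod U_i$ be the kernel of the Kottwitz homomorphism of $G_{\ad}$.
It is the product of $G_{\ad,x,0}$ and the image of $G_{\scn}$. Put
$N=[G_{\ad,x,0}:G_{\ad,x,0+}]$, which is prime to $p$. Then $u^N$ lies in
the image of $\oG$ for all $u\in U$. It follows that, for $g\in C$, the
$i$-th component of $g^N$ lies in the orthogonal $Y_i\subset B_i$ of
$U_i\cap B_i$. Now $Y_i/\rad c_i$ embeds in the character group of
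$B_i/(U_i\cap B_i)$. Moreover $G_i/U_i$ is a subquotient of the
fundamental group of an irreducible root system, so its Sylow $p$-subgroup
is cyclic, $p$ being odd. Hence the alternating bicharacter $c_i|Y_i$ has
order prime to $p$. The same is then true of $c^{N^2}|C$, and of $c|C$.
\end{proof}

\subsection{Two constructions}

The groups constructed here are anisotropic modulo their centers. Thus
$\oG$ is the unique maximal compact subgroup, and all irreducible
representations are supercuspidal and finite dimensional.

\begin{prop}\label{prop:realize}
Let $\zeta$ be a root of unity of order $n$ prime to $p$. There is a depth
zero supercuspidal block of a tamely ramified $k$-group with
$\mathcal A\cong\mathcal A_\zeta$.
\end{prop}

\begin{proof}
By Weil restriction from an unramified extension, we may assume that
$n\mid q-1$. Let $\epsilon\in\fo^\times$ reduce to a generator
$\bar\epsilon$ of $\Fq^\times$. Let $\eta$ be the character of
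$\Fq^\times$ with $\eta(\bar\epsilon)=\zeta$. Put $E_i=k(\varpi_i)$, where
$\varpi_1^n=\varpi$ and $\varpi_2^n=\epsilon\varpi$. Let $D$ be a central
division algebra of degree $n$, and let
\[
G=\{(g,t_1,t_2)\in D^\times\times E_1^\times\times E_2^\times:
\Nrd(g)N_{E_1/k}(t_1)N_{E_2/k}(t_2)=1\}.
\]
This is the group of points of a tamely ramified reductive group. The
valuations of $t_1$ and $t_2$ identify $G/\oG$ with $\ZZ^2$.

Let $\gamma$ be the automorphism of the residue field $\mathbb F_{q^n}$ of
$D$ induced by a uniformizer, and let $N$ be the norm from
$\mathbb F_{q^n}$ to $\Fq$. Since $\eta\circ N$ is trivial on
$\Fq^\times$, there is a character $\theta$ of $\mathbb F_{q^n}^\times$
with $\theta(\gamma(a)/a)=\eta(Na)$ for all $a$. Define a character of
$\oG$ by $\lambda(g,t_1,t_2)=\theta(\bar g)$. For $(g,t_1,t_2)\in\oG$, the
element $N\bar g=(\bar t_1\bar t_2)^{-n}$ is killed by $\eta$. So
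$\lambda$ is $G$-invariant. It has order prime to $p$, so the irreducible
representations containing it have depth zero.

Choose $h,b\in D^\times$ with $\Nrd h=N_{E_1/k}(\varpi_1)$ and
$\Nrd b=\epsilon$. The elements $(h,\varpi_1^{-1},1)$ and
$(hb,1,\varpi_2^{-1})$ of $G$ give a basis of $G/\oG$. As $h$ is a
uniformizer, $\lambda$ takes the value
$\theta(\gamma(\bar b)/\bar b)=\zeta$ on their commutator. Hence
$\End_G(\cInd_{\oG}^G\lambda)\cong\mathcal A_\zeta$.
\end{proof}

\begin{prop}\label{prop:example}
Let $D$ be a central division algebra of degree $p$ over $k$, and let
\[
G=\{(g_1,g_2,g_3)\in(D^\times)^3:\Nrd(g_1g_2g_3)=1\}
\]
be the minimal Levi subgroup of $\SL_3(D)$. Then $G$ has an irreducible
representation $\pi$ with $p\mid m(\pi)$.
\end{prop}

\begin{proof}
Fix characters $\omega$ and $\chi$ of $k^\times$ of order $p$, with
$\omega$ unramified and $\chi$ non-trivial on $1+\fp$. We view characters
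of $k^\times$ as characters of $D^\times$ through $\Nrd$. Call $\psi$ a
\textit{self-twist} of a representation $\tau$ if there is an invertible
operator $I$ with $I\tau(g)=\psi(g)\tau(g)I$ for all $g$.

We first construct an irreducible representation $\tau_1$ of $D^\times$
with self-twists $\omega$ and $\chi$, whose operators $I_\omega$ and
$I_\chi$ do not commute. Let $E\subset D$ be an unramified extension of
degree $p$. Let $\varpi_D$ be a uniformizer normalizing $E$, with
$\varpi_D^p=\varpi$. The restriction of $\chi$ to $1+\fp_E$ is
$\chi\circ N_{E/k}$. It is non-trivial, but it is trivial on $1+\fp$. So
there is a character $\theta$ of $1+\fp_E$ with
${}^{\varpi_D}\theta=\theta\chi$.

The group $\mu\subset E^\times$ of $(q^p-1)$-th roots of unity acts on the
pro-$p$ group $1+\fp_D$, with fixed subgroup $1+\fp_E$. Apply the
Glauberman correspondence \cite[Thm. 13.1]{Isa76} in a sufficiently large
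finite quotient. It attaches to $\theta$ a $\mu$-stable irreducible
representation $\kappa$ of $1+\fp_D$. The correspondence is a bijection
which commutes with conjugation by $\varpi_D$ and with twisting by $\chi$.
So ${}^{\varpi_D}\kappa\cong\kappa\otimes\chi$, and the
$\kappa\otimes\chi^i$, $i\in\ZZ/p$, are distinct.

There are $q^p-1$ extensions of $\kappa$ to
$\fo_D^\times=\mu\ltimes(1+\fp_D)$. They are permuted by
$\tau\mapsto{}^{\varpi_D}\tau\otimes\chi^{-1}$, and the $p$-th power of
this permutation is trivial. So some extension $\tau_0$ is fixed. Extend
$\tau_0$ to $J=\varpi^\ZZ\fo_D^\times$ with $\varpi$ acting trivially.
Then $\tau_1=\Ind_J^{D^\times}\tau_0$ is irreducible, it has $\chi$ as a
self-twist, and $\tau_1|J=\bigoplus_{i\in\ZZ/p}\tau_0\otimes\chi^i$. The
operator $I_\chi$ permutes these summands cyclically. For $I_\omega$ we
can take multiplication by $\omega(\varpi_D)^i$ on the $i$-th summand.
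Hence $[I_\omega,I_\chi]$ is a primitive $p$-th root of unity $\zeta$.

Next, let $\psi$ be any character of $k^\times$ of order $p$. We claim
that some irreducible representation of $D^\times$ has exactly
$\langle\psi\rangle$ as its group of self-twists. Let $E'/k$ be the cyclic
extension attached to $\psi$. The norm one subgroup of $E'^\times$ is
infinite and has only finitely many Galois-fixed elements. So there is a
character $\theta'$ of $E'^\times$ whose restriction to this subgroup is
not Galois invariant. The representation of the Weil group induced from
$\theta'$ is irreducible. It has $\psi'$ as a self-twist exactly when
$\theta'\cdot(\psi'\circ N_{E'/k})$ is a Galois conjugate of $\theta'$. By
the choice of $\theta'$, this means that $\psi'\circ N_{E'/k}=1$. The
local Langlands and Jacquet--Langlands correspondences commute with
twisting, so the claim follows.

Let $\tau_2$ and $\tau_3$ have groups of self-twists $\langle\chi\rangle$
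and $\langle\chi\omega\rangle$, with operators $I_2$ for $\chi$ and $I_3$
for $\chi\omega$. Let $\pi$ be the restriction of
$\tau_1\otimes\tau_2\otimes\tau_3$ to $G$. The characters of
$(D^\times)^3/G$ are the triples $(\psi,\psi,\psi)$. No non-trivial one is
a self-twist of $\tau_1\otimes\tau_2\otimes\tau_3$, because
$\langle\chi\rangle\cap\langle\chi\omega\rangle=1$. So $\pi$ is
irreducible, by Clifford theory.

The characters $(\omega,1,1)$ and $(\chi,\chi,\chi\omega)$ restrict on $G$
to $\omega(g_1)$ and $\omega(g_3)$, which are trivial on $\oG$. Thus
$I_\omega\otimes1\otimes1$ and $I_\chi\otimes I_2\otimes I_3$ belong to
$\End_{\oG}(\pi)$. Their commutator is $\zeta$. Taking determinants on a
simple module and using (\ref{eq:div}), we get $\zeta^{m(\pi)}=1$.
\end{proof}

\section{Main results}

\subsection{Supercuspidal blocks}

\begin{thm}\label{thm:mult}
If $\pi$ is an irreducible depth zero supercuspidal representation of $G$,
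then $p\nmid m(\pi)$.
\end{thm}

\begin{proof}
Let $x$, $\rho$ and $\sigma$ be as in Theorem \ref{thm:MP}, and put
$\sG=\sG_x$. Let $e$ be the multiplicity of $\sigma$ in $\rho|G_{x,0}$. It
is also the multiplicity of $\sigma$ in $\pi|G_{x,0}$. Since
$G_{x,0}\subset\oG$, it is divisible by $m(\pi)$. We show that $p\nmid e$.

Let $\Delta=\{\nu(\varpi):\nu\in X_*(\mathbf A_\bG)\}$. After an
unramified twist, $\pi$ is trivial on $\Delta$. Then $\rho$ is a
representation of the finite group $K=G_{[x]}/\Delta G_{x,0+}$, in which
$\sG(\Fq)$ is normal with abelian quotient. Let $K_\sigma$ be the
stabilizer of $\sigma$. By Clifford theory, $e$ is the dimension of an
irreducible projective representation of the abelian group
$K_\sigma/\sG(\Fq)$, whose class is inverse to the obstruction to
extending $\sigma$. Thus $e^2$ is the index of the radical of the
commutator pairing of that class. It suffices to show that the class
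vanishes on the Sylow $p$-subgroup $\bar P$. This means that $\sigma$
extends to the preimage $K'$ of $\bar P$.

The group $\sG(\Fq)$ acts transitively on the rational Borel pairs of
$\sG$, and the stabilizer of $(\mathsf B,\mathsf T)$ is $\mathsf T(\Fq)$.
So the stabilizer of $(\mathsf B,\mathsf T)$ in $K'$ is an extension of
$\bar P$ by a group of order prime to $p$. If $P$ is a Sylow $p$-subgroup
of this stabilizer, then $K'=\sG(\Fq)\rtimes P$. Proposition
\ref{prop:extend} now applies.
\end{proof}

\begin{thm}\label{thm:main}
For an irreducible supercuspidal representation $\pi$ of $G$ and
$\fs=[G,\pi]_G$, the following are equivalent:
\begin{enumerate}
\item $\fR(G)^\fs$ is equivalent to a depth zero block;
\item $p\nmid m(\pi)$;
\item $\fR(G)^\fs$ is equivalent to a depth zero supercuspidal block of a
tamely ramified reductive $k$-group.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), say $\fR(G)^\fs\simeq\fR(H)^\ft$ with $\ft=[M,\pi_0]_H$ of
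depth zero. Then $\CC[T_\ft]^{W_\ft}\cong\fZ^\fs$ is a Laurent polynomial
ring, necessarily in $\dim T_\ft$ variables. So the invariant units have
finite index in the lattice $\CC[T_\ft]^\times/\CC^\times$. Since $W_\ft$
acts faithfully on this lattice, $W_\ft=1$. In that case parabolic
induction is an equivalence $\fR(M)^{[M,\pi_0]_M}\simeq\fR(H)^\ft$
\cite{Roc02}. By Lemma \ref{lem:torus}(2), $m(\pi)=m(\pi_0)$. Theorem
\ref{thm:mult} gives (2).

Assume (2). The roots of unity $\zeta_i$ in Lemma \ref{lem:torus}(1) then
have order prime to $p$. Take the product of the groups given by
Proposition \ref{prop:realize} and a split torus of rank $r$. The tensor
product of the corresponding representations and the trivial character
lies in a block as in (3). Finally, (3) trivially implies (1).
\end{proof}

Together with Propositions \ref{prop:conditions} and \ref{prop:example},
this proves Theorem A.

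\subsection{Centers of depth zero blocks}

We now prove Theorem B.

\begin{thm}\label{thm:R}
If $\fs=[M,\pi]_G$ has depth zero, then $W_\fs/W_\fs^\circ$ is abelian of
order prime to $p$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:MP} to $M$, to get $x$, $\rho$ and $\sigma$. Put
$\sM=\sM_x$ and $\fa=\fa_M$. Let $(\sS,s)$ support $\sigma$. Lift $\sS$ to
a maximal $\breve k$-split torus $\mathbf S$ of $\mathbf M$ which is
defined over $k$ and whose apartment contains $x$. Then
$X^*(\mathbf S)=X^*(\sS)$ and $\fa\subset X_*(\mathbf S)\otimes\mathbb R$.

Let $\Phi$ be the system of non-divisible roots of $\mathbf S$ in
$\bG_{\breve k}$, and define $W(s)$ and $\Phi_s$ as in Lemma
\ref{lem:steinberg}. Let $\mathcal N$ (resp.\ $\mathcal N^\circ$) be the
image in $\GL(\fa)$ of the stabilizer of $\fa$ in $W(s)$ (resp.\ in
$W(\Phi_s)$). By that lemma, $\mathcal N/\mathcal N^\circ$ is abelian of
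order prime to $p$. The group $\mathcal N$ preserves the hyperplane
arrangement
\[
\mathcal H=\{\ker(\alpha|\fa):\alpha\in\Phi_s,\ \alpha|\fa\neq0\}.
\]

\textit{Step 1: $W_\fs\subset\mathcal N$.} Unramified twists do not change
$([x],\sigma)$. So, by Theorem \ref{thm:MP}, each $w\in W_\fs$ has a
representative $n\in N_G(M)$ which fixes $[x]$ and $\sigma$. Then
$({}^n\sS,{}^ns)$ also supports $\sigma$, and hence is conjugate to
$(\sS,s)$ under $\sM(\overline{\mathbb F}_q)$. This group is a quotient of
$\mathbf M(\breve k)_{x,0}$, and any two lifts of $\sS$ are conjugate
under $\mathbf M(\breve k)_{x,0+}$. So there is
$m\in\mathbf M(\breve k)_{x,0}$ such that $mn$ normalizes $\mathbf S$ and
fixes $s$. It acts on $\fa$ as $w$ does.

\textit{Step 2: each hyperplane in $\mathcal H$ is the fixed space of a
reflection in $W_\fs$.} Let $\alpha\in\Phi_s$ with $\alpha|\fa\neq0$. Let
$L\supset M$ be the Levi subgroup with $\fa_L=\ker(\alpha|\fa)$, and embed
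the building of $M$ in that of $L$. Choose an affine root over $\breve k$
with gradient $\alpha$. It vanishes at some point $y\in x+\fa$, and $y$ is
rational over $k$. Put $\sL=\sL_y$.

Then $\sS$ is a maximal torus of $\sL$, and $\alpha$ is a root of $\sL$
with coroot $\alpha^\vee$. The group $\sM$ is the centralizer in $\sL$ of
the reduction $\mathsf A$ of $\mathbf A_{\mathbf M}$. Since $[x]$ is a
vertex, $\mathsf A$ is the maximal split central torus of $\sM$. A
subtorus of codimension one of $\mathsf A$ is central in $\sL$, but
$\mathsf A$ is not. So $\sM$ is a Levi factor of a maximal proper
$\Fq$-parabolic subgroup $\sP=\sM\mathsf U$, and Proposition
\ref{prop:rankone} applies.

Let $\upsilon:M\to\fa/\fa_L$ be the homomorphism given by the action of
$M$ on the central factor of its building. Its image is infinite cyclic.
Put
\[
M'=M\cap L_{[y]}=M_{[x]}\cap\ker\upsilon,\qquad
K=M'L_{y,0}/L_{y,0+}.
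\]
The group $\sL(\Fq)$ is normal in $K$. The image $\bar M'$ of $M'$ in $K$
is $M'/M_{x,0+}$, and it meets $\sL(\Fq)$ in $\sM(\Fq)$. It centralizes
$\mathsf A$, so it normalizes $\mathsf U$. Put $Q=\bar M'\mathsf U(\Fq)$.
Let $\rho'$ be an irreducible constituent of $\rho|M'$ which contains
$\sigma$, inflated to $Q$.

The restriction of $\Ind_Q^K\rho'$ to $\sL(\Fq)$ contains
$\Ind_{\sP(\Fq)}^{\sL(\Fq)}\sigma$, so it has constituents of different
dimensions. By Clifford's theorem, the semisimple representation
$\Ind_Q^K\rho'$ is reducible. Hence some $n\in K\smallsetminus Q$
intertwines $\rho'$. Fix a maximal $k$-split torus of $\mathbf M$ whose
apartment contains $x$. By the Bruhat decomposition of $\sL(\Fq)$, we may
represent $n$ by an element of $L_{y,0}$ which normalizes this torus.

As $\rho'|\sM(\Fq)$ is cuspidal, $n$ normalizes $\sM$. It therefore
normalizes $\mathsf A$, hence $\mathbf A_{\mathbf M}$, hence $M$, $M'$ and
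$M_{[x]}$. Thus ${}^n\rho'\cong\rho'$ on $M'$. Since
$M\cap L_{y,0}=M_{x,0}$ maps into $Q$, we have $n\notin M$. So $n$ fixes
$\fa_L$ pointwise and acts by $-1$ on $\fa/\fa_L$.

The representations ${}^n\rho$ and $\rho$ of $M_{[x]}$ share the
constituent $\rho'$ on $M'$, and $M_{[x]}/M'$ is cyclic. So they differ by
a character of $M_{[x]}/M'$. Extend it to a character $\chi$ of $M$ which
factors through $\upsilon$. Then ${}^n\pi\cong\pi\otimes\chi$. Choose a
character $\xi$ factoring through $\upsilon$ with $\xi^2=\chi$. Since
${}^n\xi=\xi^{-1}$, we get ${}^n(\pi\otimes\xi)\cong\pi\otimes\xi$. So $n$
defines an element of $W_\fs$. It fixes all twists of $\pi\otimes\xi$ by
$X_{\nr}(L)$, and is therefore a reflection.

\textit{Step 3.} By Steps 1 and 2, $W_\fs^\circ$ preserves $\mathcal H$
and contains a reflection in each of its hyperplanes. So it is transitive
on the chambers of $\mathcal H$. If $R$ is the stabilizer in $W_\fs$ of a
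chamber, then $W_\fs=W_\fs^\circ R$. It remains to show that
$R\cap\mathcal N^\circ=1$, for then $R$ embeds in
$\mathcal N/\mathcal N^\circ$.

Let $w\in W(\Phi_s)$ preserve $\fa$ and this chamber. By averaging, $w$
fixes a point $v$ of the chamber. So $w$ is a product of reflections in
roots of $\Phi_s$ which vanish at $v$. These roots vanish on all of $\fa$.
Hence $w$ acts trivially on $\fa$.
\end{proof}

\begin{cor}\label{cor:obstruction}
If $p$ divides $|\overline W_\fs|$, then $\fZ^\fs$ is not isomorphic to
the center of any depth zero block. In particular, $\fR(G)^\fs$ is not
equivalent to a depth zero block.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:pi1} and Theorem \ref{thm:R}.
\end{proof}

\subsection{Special linear groups}

Let $\widetilde G=\prod_j\GL_{m_j}(E_j)$, with $E_j/k$ finite separable.
Let $\nu=\prod_jN_{E_j/k}\circ\det$ and $G=\ker\nu$. Assume that
$m_j[E_j:k]$ is prime to $p$ for some $j$, so that $Z_{\widetilde G}G$ has
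finite index in $\widetilde G$. Let
$\tilde\fs=[\widetilde M,\tilde\pi]_{\widetilde G}$. Put
$M=\widetilde M\cap G$, let $\pi$ be an irreducible constituent of
$\tilde\pi|M$, and let $\fs=[M,\pi]_G$. Let $\mathcal X(\tilde\fs)$ be the
group of characters $\chi$ of $k^\times$ such that twisting by
$\chi\circ\nu$ preserves $\tilde\fs$.

\begin{lem}\label{lem:restrict}
We have $\fZ^\fs\cong(\fZ^{\tilde\fs})^{\mathcal X(\tilde\fs)}$.
\end{lem}

\begin{proof}
Take $\widetilde M$ block diagonal, and use the standard Whittaker
character. By uniqueness of Whittaker models, each supercuspidal
representation of $\widetilde M$ has exactly one generic constituent on
$M$. After conjugating by $\widetilde M$, we may assume that $\pi$ is
generic. Unramified characters of $M$ extend to $\widetilde M$, so taking
generic constituents gives a surjective morphism $T_{\tilde\fs}\to T_\fs$.

Every element of $N_{\widetilde G}(\widetilde M)/\widetilde M$ has a
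representative in $G$ which preserves the Whittaker character of $M$.
Indeed, for a transposition of two blocks, multiply the permutation matrix
by $-1$ on one block. Also, two supercuspidal representations of
$\widetilde M$ share a constituent on $M$ if and only if they differ by a
twist $\chi\circ\nu$. So we obtain a surjective morphism
$X_{\tilde\fs}\to X_\fs$ whose fibers are the
$\mathcal X(\tilde\fs)$-orbits. Both varieties are irreducible and normal,
so a regular function which is constant on the fibers descends to $X_\fs$.
\end{proof}

\begin{thm}\label{thm:SL}
The center of every block of $\SL_n(k)$ is isomorphic to the center of a
depth zero block if and only if $p\nmid n$ or $n=2$.
\end{thm}

\begin{proof}
Suppose that $n=pd>2$. Let $\psi$ be a character of $k^\times$ of order
$p$ which is non-trivial on $\fo^\times$. Let $\fs$ be the class of the
character of the diagonal torus whose entries are
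$1,\psi,\dots,\psi^{p-1}$, each repeated $d$ times. Then
$W_\fs=(S_d)^p\rtimes\ZZ/p$. A reflection in $W_\fs$ is a transposition.
As $n>2$ it fixes an index, so it lies in $(S_d)^p$. Therefore
$W_\fs^\circ$ fixes the vectors of sum zero which are constant on each of
the $p$ groups of indices. The group $\ZZ/p$ acts non-trivially on these
vectors. So $p$ divides $|\overline W_\fs|$, and Corollary
\ref{cor:obstruction} applies.

If $n=2$, then $X_\fs$ is a point, $\CC^\times$ or $\CC$. These occur for
the blocks of the trivial representations of the trivial group, of
$k^\times$ and of $\SL_2(k)$.

Now suppose that $p\nmid n$. Any class $\fs$ of $\SL_n(k)$ comes as above
from a class $\tilde\fs$ of $\GL_n(k)$. By the local Langlands
correspondence, $X_{\tilde\fs}$ is the set of semisimple representations
of the Weil group $\mathcal W_k$ obtained from a fixed one, $\varphi$, by
twisting the irreducible summands by unramified characters.

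Let $\alpha_j$ represent the $\mathcal W_k$-orbits of the irreducible
constituents of $\varphi$ on wild inertia. Let $m_j$ be the multiplicity
of $\alpha_j$ and $\mathcal W_{E_j}$ its stabilizer. Then $E_j/k$ is tame.
By \cite[Sec. 1.3, 1.4]{BH14}, $\alpha_j$ extends to a representation
$\tau_j$ of $\mathcal W_{E_j}$, and the map
\begin{equation}\label{eq:BH}
(\varphi_j)_j\longmapsto\bigoplus_j
\Ind_{\mathcal W_{E_j}}^{\mathcal W_k}(\tau_j\otimes\varphi_j)
\end{equation}
is a bijection from tuples of semisimple tame representations of
dimensions $m_j$ onto the semisimple representations which agree with
$\varphi$ on wild inertia. It takes irreducible summands to irreducible
summands. On each summand it commutes with twisting by tame characters of
$k^\times$.

Every unramified character of $E_j^\times$ comes from one of $k^\times$
through the norm. So (\ref{eq:BH}) restricts to an isomorphism
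$X_{\tilde\fs_0}\cong X_{\tilde\fs}$, for a depth zero class $\tilde\fs_0$
of $\widetilde G^0=\prod_j\GL_{m_j}(E_j)$.

If $\chi\in\mathcal X(\tilde\fs)$, then comparing determinants shows that
$\chi^n$ is unramified. So $\chi$ is tame. If
$\chi\in\mathcal X(\tilde\fs_0)$, then $\chi\circ N_{E_j/k}$ is tame, and
again $\chi$ is tame. Hence $\mathcal X(\tilde\fs)=\mathcal
X(\tilde\fs_0)$, and the isomorphism is equivariant for this group. Since
$n=\sum_jm_j[E_j:k]\dim\alpha_j$, some $m_j[E_j:k]$ is prime to $p$.
Applying Lemma \ref{lem:restrict} twice, we get $\fZ^\fs\cong\fZ^{\fs_0}$,
where $\fs_0$ is a class of $\ker\nu\subset\widetilde G^0$ lying under
$\tilde\fs_0$. This class has depth zero.
\end{proof}

\subsection{Principal series of split groups}

Let $\bG$ be split, with split maximal torus $\mathbf T$ and Weyl group
$W$. Let $\widehat T\subset\widehat G$ be the dual torus. An odd prime $p$
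is a torsion prime of $\widehat G$ exactly when $p$ divides
$|\pi_1(\widehat G_{\mathrm{der}})|$, or $p=3$ and there is a factor of
type $F_4$, $E_6$, $E_7$ or $E_8$, or $p=5$ and there is a factor of type
$E_8$.

We use two results of Steinberg \cite[Sec. 2]{Ste75}. If $p$ is not a
torsion prime, every finite $p$-subgroup of $\widehat T$ has connected
centralizer in $\widehat G$. If $p$ is a torsion prime, there are
$a,b\in\widehat T$ with $a^p=b^p=1$ whose common centralizer is
disconnected.

\begin{thm}\label{thm:split}
If $p$ is not a torsion prime of $\widehat G$, the center of every
principal series block of $G$ is isomorphic to the center of a depth zero
block. If $p$ is odd and $k\neq\QQ_p$, the converse holds.
\end{thm}

\begin{proof}
As in \cite{Roc98}, a character $\chi$ of $\mathbf T(\fo)$ amounts to a
smooth homomorphism $\fo^\times\to\widehat T$. Let $A$ be its image and
$W_A$ the pointwise stabilizer of $A$ in $W$. Extend $\chi$ to $T$ by
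making it trivial on $\nu(\varpi)$ for all $\nu\in X_*(\mathbf T)$. For
$\fs=[T,\chi]_G$ we then have $W_\fs=W_A$ and $X_\fs=\widehat T/W_A$.

Suppose that $p$ is not a torsion prime. The centralizer $\widehat H$ of
the Sylow $p$-subgroup $A_p$ of $A$ is connected, so its Weyl group is
$W_{A_p}$. Let $\mathbf H\supset\mathbf T$ be the split group dual to
$\widehat H$. The prime-to-$p$ part $\chi_0$ of $\chi$ has depth zero, and
its stabilizer in $W_{A_p}$ is $W_A$. So the block $[T,\chi_0]_H$ has
center $\fZ^\fs$.

Suppose now that $p$ is an odd torsion prime and $k\neq\QQ_p$. Take $a,b$
as above, and let $\Psi$ be the system of roots of $\widehat G$ which are
trivial on both. By disconnectedness, some $w\neq1$ in $W$ fixes $a$ and
$b$ and preserves a positive system of $\Psi$. Let $\widehat T_1$ be the
identity component of $\widehat T^w$. The sum of the positive coroots of
$\Psi$ is a cocharacter of $\widehat T_1$. So no root in $\Psi$ is trivial
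on $\widehat T_1$.

Elements of $p$-power order are Zariski dense in $\widehat T_1$. Choose
one, $t$, with $\alpha(t)^p\neq1$ for every root $\alpha$ of $\widehat G$
which is non-trivial on $\widehat T_1$. Put $A=\langle at,b\rangle$. If a
root $\alpha$ were trivial on $A$, then $\alpha(t)^p=1$. So $\alpha$ would
be trivial on $\widehat T_1$, and would then belong to $\Psi$. This is
impossible, so no root is trivial on $A$.

Applying Lemma \ref{lem:steinberg} first to $at$ and then to $b$, we see
that $W_A$ is a $p$-group. It is non-trivial, since it contains $w$. If
$s_\alpha\in W_A$, then $\alpha(A)\subset\ker\alpha^\vee\subset\{\pm1\}$.
As $p$ is odd, this would force $\alpha(A)=1$. So $W_A$ contains no
reflection.

Since $k\neq\QQ_p$, the group $\fo^\times$ surjects onto $\ZZ_p^2$, and
hence onto $A$. The corresponding class $\fs$ has $\overline W_\fs=W_A$.
Corollary \ref{cor:obstruction} applies to it.
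\end{proof}

Theorems \ref{thm:SL} and \ref{thm:split} give Theorem C.

\end{document}
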